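\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\Afra}{\mathfrak{A}}
\newcommand{\Bfra}{\mathfrak{B}}
\newcommand{\ofra}{\mathfrak{o}}
\newcommand{\pfra}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbf{U}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\title{On the unicity of types for inner forms of $\GL_N$:\\ a short proof in the unramified case}
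\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D$ be a central division algebra over a non-Archimedean local field $F$, and let $\pi$ be an irreducible supercuspidal representation of $G=\GL_m(D)$.
Yamamoto proved that the types for $\pi$ on maximal compact subgroups form a single $G$-conjugacy class if $\pi$ has level $0$ or comes from a simple stratum whose field is unramified over $F$.
We give a short proof of this theorem.
It uses neither the characters of finite general linear groups nor Zsigmondy's theorem, and it treats all levels and all residue fields at once.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, a representation means a smooth complex representation.
We fix a non-Archimedean local field $F$ and a central division $F$-algebra $D$ of dimension $d^2$, and we put $A=\M_m(D)$ and $G=A^{\times}$.
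The inertial class $[G,\pi]_G$ of an irreducible supercuspidal representation $\pi$ of $G$ consists of the twists $\pi\otimes(\chi\circ\Nrd_{A/F})$, where $\chi$ runs over the unramified characters of $F^{\times}$.

\begin{defn}
A \emph{$[G,\pi]_G$-type} is a pair $(K,\tau)$, with $K$ a compact open subgroup of $G$ and $\tau$ an irreducible representation of $K$, such that the irreducible representations of $G$ containing $\tau$ are exactly the members of $[G,\pi]_G$.
A \emph{$[G,\pi]_G$-archetype} is a $G$-conjugacy class of such pairs in which $K$ is a maximal compact subgroup.
\end{defn}

When $D=F$, every supercuspidal class has exactly one archetype.
This is due to Henniart \cite{Hen} for $m=2$ and to Paskunas \cite{Pas} for all $m$.
Latham \cite{La} treated depth-zero representations of general reductive groups, and Latham--Nevins \cite{LN} studied tame representations by means of the Bruhat--Tits building.
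For $D\neq F$, Yamamoto \cite{Y} showed that a class may have several archetypes, and he proved the following positive result.
Its proof is the subject of this paper.

\begin{thm}[{\cite[Theorems 1.2 and 6.1]{Y}}]
\label{main}
Let $\pi$ be an irreducible supercuspidal representation of $G$ and let $(J,\lambda)$ be a simple type contained in $\pi$.
Assume that $(J,\lambda)$ either has level $0$, or is attached to a simple stratum $[\Afra,n,0,\beta]$ with $F[\beta]/F$ unramified.
Then there is exactly one $[G,\pi]_G$-archetype.

More precisely, if $(K,\tau)$ is a $[G,\pi]_G$-type with $K$ maximal compact, then some $G$-conjugate $(J',\lambda')$ of $(J,\lambda)$ satisfies $J'\subset K$ and $\tau\cong\Ind_{J'}^{K}\lambda'$.
\end{thm}

Our proof begins as those of \cite{Pas} and \cite{Y} do.
The group $J$ has a quotient $\Gamma=\GL_s(k)$, with $k$ a finite field, and $\lambda$ is built from a cuspidal representation $\sigma$ of $\Gamma$.
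Let $(K,\tau)$ be a type, suitably conjugated.
Then the image $H$ of $J\cap K$ in $\Gamma$ has a non-zero representation whose induction to $\Gamma$ contains only Galois conjugates of $\sigma$.
The problem is to deduce that $K\supset J$.

In \cite{Y} this is done as follows.
An analysis of hereditary orders and double coset representatives shows that otherwise $H$ is `sufficiently small' in the sense of Paskunas.
Sufficiently small subgroups are then excluded by means of the character formula for cuspidal representations of $\Gamma$, Zsigmondy's theorem and a numerical estimate.
Several small fields need separate arguments, some of which are imported from \cite{Pas}.

We replace all of this by two counting arguments.
\begin{enumerate}
\item The group $H$ stabilizes no additive subgroup of $k^s$ other than $0$ and $k^s$ (Proposition \ref{finite}).
For $s\geq 2$, cuspidality forces a non-zero stable subgroup to meet every line, and this makes it too large to meet any of its non-zero scalar multiples trivially.
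\item If $\Lambda$ is an $\Afra$-stable lattice in $D^m$, then $\Lambda/\Lambda\pfra_D$ has the same cardinality as $k^s$, and hence is isomorphic to $k^s$ as a $J$-module (Lemma \ref{lattice}).
\end{enumerate}
Nakayama's lemma then shows that $K$ is the stabilizer of $\Lambda$.

To our knowledge, the case $s\geq 2$ of the first argument and its combination with the second are new.
The reduction to $\Gamma$ is not new; we prove it in full and give its sources as we go.
Apart from textbook material, we quote only the Bernstein decomposition and the basic properties of maximal simple types listed in \S\ref{types}.
These are also inputs to \cite{Y}.

Recently Xie \cite[Theorem 1.2]{X} proved unicity when $F[\beta]$ is a separable maximal subfield of $A$ whose ramification index is prime to $m$.
That result allows ramification, but it meets Theorem \ref{main} only when $[F[\beta]:F]=md$, in which case $s=1$.
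We know of no earlier proof of the whole of Theorem \ref{main} besides that of \cite{Y}.

The paper is arranged as follows.
In \S\ref{prelim} we recall maximal simple types and prove two lemmas about them.
In \S\ref{mackey} we construct an archetype and pass from an arbitrary type to a subgroup of $\Gamma$.
Such subgroups are studied in \S\ref{subgroups}, and Theorem \ref{main} is deduced in \S\ref{proofmain}.
In \S\ref{ramified} we explain where the argument stops when $F[\beta]/F$ is ramified.

\section{Notation and Preliminaries}
\label{prelim}

For a finite-dimensional division $F$-algebra $C$, possibly commutative, we write $\ofra_C$ for its ring of integers, $\pfra_C$ for the maximal ideal, $k_C$ for the residue field and $q_C$ for the cardinality of $k_C$.
Thus $q_D=q_F^{d}$.
For a hereditary order $\Afra$ we put $\U(\Afra)=\Afra^{\times}$ and $\U^1(\Afra)=1+\rad\Afra$.

\subsection{Intertwining}
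\label{intertwining}

Let $\rho_1,\rho_2$ be irreducible representations of compact open subgroups $K_1,K_2$ of $G$.
For $g\in G$, let ${}^g\rho_2$ be the representation $x\mapsto\rho_2(g^{-1}xg)$ of ${}^gK_2=gK_2g^{-1}$, and put
\[
I_g(\rho_1,\rho_2)=\Hom_{K_1\cap{}^gK_2}(\rho_1,{}^g\rho_2).
\]
The set $I_G(\rho_1,\rho_2)$ of those $g$ for which this space is non-zero is a union of $(K_1,K_2)$-double cosets.

If $\rho_1$ and $\rho_2$ occur in the same irreducible representation $\pi$ of $G$, then $I_G(\rho_1,\rho_2)\neq\emptyset$.
Indeed, the $G$-translates of a copy of $\rho_2$ span $\pi$, so one of them has non-zero image under a $K_1$-equivariant surjection $\pi\to\rho_1$.

\subsection{Finite general linear groups}

Let $k$ be a finite field.
For a $k$-subspace $Y$ of $k^s$ with $0\neq Y\neq k^s$, the unipotent radical of the stabilizer of $Y$ is
\[
N_Y=\{u\in\GL_s(k)\mid (u-1)k^s\subset Y,\ (u-1)Y=0\}.
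\]
A representation $\sigma$ of $\GL_s(k)$ is \emph{cuspidal} if no $N_Y$ fixes a non-zero vector of $\sigma$.
The group $\Aut(k)$ acts on $\GL_s(k)$ entrywise, and we call the representations $\sigma\circ\gamma$, for $\gamma\in\Aut(k)$, the \emph{Galois conjugates} of $\sigma$.
They are cuspidal if $\sigma$ is.

\subsection{Maximal simple types}
\label{types}

From now on we fix an irreducible supercuspidal representation $\pi$ of $G$ and a simple type $(J,\lambda)$ contained in it.
Such a simple type is maximal, and it is a $[G,\pi]_G$-type; see \cite[Theorem 5.5]{GSZ}, \cite[\S5]{S3} and \cite[\S5]{SS}.

If the level is positive, let $[\Afra,n,0,\beta]$ be the simple stratum to which $(J,\lambda)$ is attached, and put $E=F[\beta]$.
If the level is $0$, then $J=\U(\Afra)$ for a maximal order $\Afra$, and we put $E=F$.
In both cases $\Afra$ is a hereditary order in $A$ and $J\subset\U(\Afra)$.
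Let $B$ be the centralizer of $E$ in $A$, and put $\Bfra=\Afra\cap B$ and $J^1=J\cap\U^1(\Afra)$.
Maximality of the type means that we may identify
\[
B=\M_s(D'),\qquad \Bfra=\M_s(\ofra_{D'})
\]
for a central division $E$-algebra $D'$.
We put $k=k_{D'}$ and $\Gamma=\GL_s(k)$.
We also fix a uniformizer $\varpi$ of $D'$ and identify it with $\diag(\varpi,\dots,\varpi)\in B^{\times}$.

We use the following properties, for which see \cite[\S3]{S1}, \cite[\S2]{S2} and \cite[\S4.1]{S3}.
\begin{itemize}
\item[(T1)] We have $J=\U(\Bfra)J^1$ and $\U(\Bfra)\cap J^1=\U^1(\Bfra)$.
Hence $J/J^1=\Gamma$, and we regard representations of $\Gamma$ as representations of $J$.
\item[(T2)] We have $\lambda=\kappa\otimes\sigma$, where $\sigma$ is an irreducible cuspidal representation of $\Gamma$, and $\kappa$ is a representation of $J$ whose restriction $\eta$ to $J^1$ is irreducible.
\item[(T3)] We have $I_G(\eta,\eta)=JB^{\times}J$.
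For $b\in B^{\times}$, the space $I_b(\eta,\eta)$ is one-dimensional and equal to $I_b(\kappa,\kappa)$.
\end{itemize}
In positive level, $\eta$ is a Heisenberg representation and $\kappa$ is a $\beta$-extension.
In level $0$ we take $\kappa$ to be the trivial character, and (T1)--(T3) are immediate from the definition.

If $\sigma'$ is any irreducible representation of $\Gamma$, then $\kappa\otimes\sigma'$ is irreducible, because Schur's lemma for $\eta$ gives $\End_J(\kappa\otimes\sigma')=\End_{\Gamma}(\sigma')$.
The next lemma is standard.
Its method is that of \cite[(5.3.2)]{BK1}; compare \cite[Corollary 5.8 and Proposition 5.10]{Y}.

\begin{lem}
\label{galois}
Let $\sigma'$ be an irreducible representation of $\Gamma$ and let $g\in I_G(\kappa\otimes\sigma',\lambda)$.
Then $g\in J\varpi^iJ$ for some $i\in\Z$, and $\sigma'$ is a Galois conjugate of $\sigma$.
\end{lem}

\begin{proof}
Both representations restrict to multiples of $\eta$ on $J^1$, so $g\in JB^{\times}J$ by (T3).
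By the Cartan decomposition of $B^{\times}$, we may move $g$ within $JgJ$ and assume that $g=\diag(\varpi^{a_1},\dots,\varpi^{a_s})$ with $a_1\geq\dots\geq a_s$.

Let $S$ span $I_g(\eta,\eta)$.
As $\sigma'$ and ${}^g\sigma$ are trivial on $J^1\cap{}^gJ^1$, a non-zero element of $I_g(\kappa\otimes\sigma',\kappa\otimes\sigma)$ has the form $S\otimes T$ for a linear map $T\neq0$.
For $x\in J\cap{}^gJ$ we have $S\kappa(x)={}^g\kappa(x)S\neq 0$ by (T3), and therefore
\begin{equation}
\label{eqT}
T\sigma'(x)=\sigma(g^{-1}xg)T .
\end{equation}

Suppose that $a_j>a_{j+1}$ for some $j$.
For every $u=\left(\begin{smallmatrix}1_j&*\\0&1_{s-j}\end{smallmatrix}\right)$ in $\U(\Bfra)$, the element $x=gug^{-1}$ lies in $\U^1(\Bfra)\cap{}^gJ$, and \eqref{eqT} gives $T=\sigma(u)T$.
This contradicts the cuspidality of $\sigma$.

Hence $g=\varpi^i$ for some $i$.
This element normalizes $\U(\Bfra)$ and acts on its quotient $\Gamma$ through an automorphism of $k$.
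By \eqref{eqT}, the map $T$ is an isomorphism from $\sigma'$ to a Galois conjugate of $\sigma$.
\end{proof}

\subsection{Lattices}

We view $D^m$ as a left $A$-module and a right $D$-vector space.
A \emph{lattice} is a compact open $\ofra_D$-submodule of $D^m$.
Fix an $\Afra$-stable lattice $\Lambda$, that is, a member of the lattice chain defining $\Afra$, and put
\[
K_0=\{g\in G\mid g\Lambda=\Lambda\},\qquad \overline{\Lambda}=\Lambda/\Lambda\pfra_D .
\]
Then $K_0$ is a maximal compact subgroup of $G$, and $J\subset\U(\Afra)\subset K_0$.

\begin{lem}
\label{lattice}
If $E/F$ is unramified, there is a $J$-equivariant isomorphism of additive groups $\overline{\Lambda}\cong k^s$, where $J$ acts on $k^s$ through $\Gamma$.
\end{lem}

\begin{proof}
Write $\dim_ED'=d'^2$.
The double centralizer theorem gives $md=[E:F]\,sd'$.
Since $q_E=q_F^{[E:F]}$, we get
\[
|\overline{\Lambda}|=q_F^{md}=q_E^{sd'}=|k^s|.
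\]
Up to isomorphism, $k^s$ is the only simple module over the ring $\Bfra=\M_s(\ofra_{D'})$.
So the $\Bfra$-module $\overline{\Lambda}$ is isomorphic to $k^s$.
In particular $\overline{\Lambda}$ is simple over the larger ring $\Afra$, hence is killed by $\rad\Afra$.
Thus $J^1$ acts trivially on $\overline{\Lambda}$, and the isomorphism is equivariant for $J=\U(\Bfra)J^1$.
\end{proof}

\section{Mackey Decomposition}
\label{mackey}

No assumption on $E/F$ is made in this section.
We first settle existence.

\begin{prop}
\label{existence}
The representation $\tau_0=\Ind_J^{K_0}\lambda$ is irreducible, and $(K_0,\tau_0)$ is a $[G,\pi]_G$-type.
\end{prop}

\begin{proof}
The compact group $K_0$ contains $J$, and it contains no $\varpi^i$ with $i\neq0$.
So $I_G(\lambda,\lambda)\cap K_0=J$ by Lemma \ref{galois}, and $\tau_0$ is irreducible by Mackey's criterion.
By Frobenius reciprocity, a representation of $G$ contains $\tau_0$ if and only if it contains $\lambda$.
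\end{proof}

For uniqueness we use the Bernstein decomposition \cite{Ber} in the following form.
Every representation of $G$ is a direct sum $\Pi_1\oplus\Pi_2$, where all irreducible subquotients of $\Pi_1$ lie in $[G,\pi]_G$ and none of those of $\Pi_2$ do.
The idea of the next lemma is taken from \cite[\S4]{Pas}; it is also used in \cite[Proposition 3.7]{Y}.

\begin{lem}
\label{occurs}
Let $(K,\tau)$ be a $[G,\pi]_G$-type, and let $\rho$ be an irreducible representation of $J$ with $\Hom_{J\cap K}(\rho,\tau)\neq0$.
Then $\rho$ occurs in $\pi$.
\end{lem}

\begin{proof}
Decompose the finitely generated representation $\Pi=\cInd_K^G\tau$ as $\Pi_1\oplus\Pi_2$.
If $\Pi_2$ were non-zero, it would have an irreducible quotient.
This quotient would contain $\tau$ by Frobenius reciprocity, without lying in $[G,\pi]_G$.
Hence $\Pi=\Pi_1$.

The Mackey decomposition of $\Pi|_J$ has the summand $\Ind_{J\cap K}^J\tau$, which contains $\rho$.
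A copy of $\rho$ generates a $G$-subrepresentation of $\Pi$; let $\pi'$ be an irreducible quotient of this subrepresentation.
Then $\pi'$ contains $\rho$ and lies in $[G,\pi]_G$.
Unramified characters are trivial on $J$, so $\pi'|_J\cong\pi|_J$.
\end{proof}

\begin{prop}
\label{reduction}
Let $(K,\tau)$ be a $[G,\pi]_G$-type with $\Hom_{J\cap K}(\lambda,\tau)\neq0$, and let $H$ be the image of $J\cap K$ in $\Gamma$.
Then $H$ has a finite-dimensional representation $\xi\neq0$ such that every irreducible constituent of $\Ind_H^{\Gamma}\xi$ is a Galois conjugate of $\sigma$.
\end{prop}

\begin{proof}
Let $J\cap K$ act on $\xi=\Hom_{J^1\cap K}(\kappa,\tau)$ by $x\cdot f=\tau(x)f\kappa(x)^{-1}$.
This action factors through $H=(J\cap K)/(J^1\cap K)$.
For every irreducible representation $\sigma'$ of $\Gamma$ we have
\[
\Hom_{\Gamma}(\sigma',\Ind_H^{\Gamma}\xi)\cong\Hom_H(\sigma',\xi)\cong\Hom_{J\cap K}(\kappa\otimes\sigma',\tau).
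\]
Taking $\sigma'=\sigma$ shows that $\xi\neq0$.
Whenever these spaces are non-zero, $\kappa\otimes\sigma'$ occurs in $\pi$ by Lemma \ref{occurs}.
Then $I_G(\kappa\otimes\sigma',\lambda)\neq\emptyset$ by \S\ref{intertwining}, and $\sigma'$ is a Galois conjugate of $\sigma$ by Lemma \ref{galois}.
\end{proof}

\section{Subgroups of $\GL_s(k)$}
\label{subgroups}

The following proposition is the main step.
In it, $k$ may be any finite field and $s$ any positive integer.

\begin{prop}
\label{finite}
Let $H$ be a subgroup of $\Gamma=\GL_s(k)$ and let $\xi\neq0$ be a finite-dimensional representation of $H$.
Suppose that the irreducible constituents of $\Ind_H^{\Gamma}\xi$ are all Galois conjugates of one cuspidal representation.
Then the only $H$-stable additive subgroups of $k^s$ are $0$ and $k^s$.
\end{prop}

\begin{proof}
\emph{The case $s=1$.}
Let $k_0$ be the subring of $k$ generated by $H$.
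It is a field, and every $H$-stable subgroup of $k$ is a $k_0$-subspace.
So it suffices to show that $r=[k:k_0]$ equals $1$.
Write $|k_0|=p^a$ with $p$ prime, so that $|\Aut(k)|=ar$.
A character of $H$ occurring in $\xi$ has $[k^{\times}:H]$ extensions to $k^{\times}$.
They all occur in $\Ind_H^{\Gamma}\xi$, so they lie in one $\Aut(k)$-orbit.
Since $p^a\geq2a$, we obtain
\[
ar\geq[k^{\times}:H]\geq[k^{\times}:k_0^{\times}]=1+p^a+\dots+p^{a(r-1)}>2a(r-1).
\]
Hence $r<2$.

\emph{The case $s\geq2$.}
Let $W$ be a minimal non-zero $H$-stable additive subgroup of $k^s$, and let $kW$ be its $k$-span.
We claim that, for every $k$-subspace $Y$ with $0\neq Y\neq k^s$,
\begin{equation}
\label{meets}
kW+Y=k^s\quad\Longrightarrow\quad W\cap Y\neq0 .
\end{equation}
If $H\cap N_Y$ were trivial, the restriction of $\Ind_H^{\Gamma}\xi$ to $N_Y$ would contain the regular representation, by the Mackey decomposition.
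It would then have a non-zero fixed vector, contrary to cuspidality.
So we can choose $u\neq1$ in $H\cap N_Y$.
The $k$-linear map $u-1$ is non-zero and kills $Y$.
If $kW+Y=k^s$, it cannot also kill $W$, and so $0\neq(u-1)W\subset W\cap Y$.
This proves \eqref{meets}.

It follows that $kW=k^s$, since otherwise a complement $Y$ of $kW$ would violate \eqref{meets}.
Applying \eqref{meets} again, we see that $W$ contains a non-zero vector of every $k$-line.
Hence
\[
|W|>\frac{|k|^s-1}{|k|-1}>|k|^{s-1}\geq|k|^{s/2}.
\]
For $c\in k^{\times}$ we therefore have $|W|\,|cW|>|k^s|$, so that $W\cap cW\neq0$.
This intersection is $H$-stable, and the minimality of $W$ gives $cW=W$.
Thus $W=kW=k^s$.
\end{proof}

\begin{rem}
Two ingredients of this proof appear in the exceptional cases of \cite[Proposition 5.6]{Y}, which follows \cite[\S6]{Pas}.
One is the count of extensions of a character.
The other is that $H\cap N_Y=1$ produces a non-cuspidal constituent; it is applied there when $H$ lies in a proper parabolic subgroup.
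The point of the proof above is that these two observations suffice in all cases.
\end{rem}

\section{Proof of main theorem}
\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Under either hypothesis, $E/F$ is unramified.
By Proposition \ref{existence}, the pair $(K_0,\tau_0)$ represents an archetype.
Let $(K,\tau)$ be any $[G,\pi]_G$-type with $K$ maximal compact.
Both assertions of the theorem follow if we show that $(K,\tau)$ is $G$-conjugate to $(K_0,\tau_0)$.

Both $\lambda$ and $\tau$ occur in $\pi$.
By \S\ref{intertwining}, we may replace $(K,\tau)$ by a conjugate and assume that
\begin{equation}
\label{position}
\Hom_{J\cap K}(\lambda,\tau)\neq0 .
\end{equation}
Propositions \ref{reduction} and \ref{finite}, together with Lemma \ref{lattice}, now show that $0$ and $\overline{\Lambda}$ are the only $(J\cap K)$-stable subgroups of $\overline{\Lambda}$.

The compact group $K$ stabilizes some lattice $L$, for example the sum of the finitely many $K$-translates of $\Lambda$.
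Replacing $L$ by $L\pfra_D^i$ for a suitable $i\in\Z$, we may assume that $L\subset\Lambda$ and $L\not\subset\Lambda\pfra_D$.
The image of $L$ in $\overline{\Lambda}$ is non-zero and $(J\cap K)$-stable, so it is all of $\overline{\Lambda}$.
By Nakayama's lemma, $L=\Lambda$.

Therefore $K\subset K_0$, and $K=K_0$ by maximality.
In particular $J\subset K$, and \eqref{position} becomes $\Hom_{K_0}(\tau_0,\tau)\neq0$ by Frobenius reciprocity.
Both representations are irreducible, so $\tau\cong\tau_0$.
\end{proof}

\section{A remark on the unramified assumption}
\label{ramified}

The assumption on $E/F$ was used only for the equality $|\overline{\Lambda}|=|k^s|$ in Lemma \ref{lattice}.
Thus, for every irreducible supercuspidal $\pi$ and every $[G,\pi]_G$-type $(K,\tau)$ satisfying \eqref{position}, the group $J\cap K$ stabilizes no additive subgroup of $k^s$ other than $0$ and $k^s$.

If $E/F$ has ramification index $e$, the same count gives $|\overline{\Lambda}|=|k^s|^e$.
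So $\overline{\Lambda}$ has length $e$ over $\Bfra$, and for $e>1$ it may have a proper non-zero $J$-stable $k_D$-subspace.
This happens in the example of \cite[\S7]{Y}, where $m=d=e=2$ and $[E:F]=4$.
There $J$ acts diagonally on $\overline{\Lambda}\cong k_D^2$ in a suitable basis, and the archetype is not unique.

\end{document}
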